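# Zeros and approximation of the Ising partition function beyond cubic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partition function $\sum_x e^{f(x)}$ of a polynomial $f$ on the Boolean cube $\{-1,1\}^n$, assuming that the total interaction of each spin is at most $1-\delta$. For degree at most 4 and arbitrary real external fields, we show that it stays non-zero under imaginary perturbations of order $\delta^{3/2}$. Both the constant 1 and the exponent $3/2$ are optimal. This strengthens the theorems of A. Barvinok and N. Barvinok for degrees 2 and 3. For every degree, we obtain a zero-free region up to the optimal total interaction 1 when there is no external field, and up to $1/2$ when the fields are arbitrary. In each case the partition function can be approximated deterministically in quasi-polynomial time.

## 1. Introduction and main results

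In an Ising model with multi-spin interactions, the energy is a polynomial on the Boolean cube. Complex zeros of the partition function govern both phase transitions [YL52], [FV18] and deterministic approximation [Ba16]. We ask how strong the interactions can be before zeros approach the real parameters.

Let $[n]=\{1,\ldots,n\}$ and $x^S=\prod_{i\in S}x_i$. For a polynomial with complex coefficients
$$f(x)=\sum_{S\subset[n]}a_Sx^S,\qquad\text{let}\qquad Z(f)=\sum_{x\in\{-1,1\}^n}e^{f(x)}.$$
The coefficient $b_i=a_{\{i\}}$ is the *external field* at $i$. We put
$$r_i=\sum_{S\ni i,\ |S|\ge2}|\Re\,a_S|\qquad\text{and}\qquad s_i=\sum_{S\ni i}|\Im\,a_S|,$$
and call $r_i$ the *total interaction* of the $i$-th spin.

A. Barvinok and N. Barvinok [BB21] proved that $Z(f)\ne0$ if $\deg f\le3$, $r_i\le1-\delta$, and each of $|\Im\,b_i|$ and $s_i-|\Im\,b_i|$ is at most $\delta^2/10$ (with $\delta<1/2$ in the cubic case). They showed that a key inequality in their proof fails in degree 4. They asked whether the result survives in degree 4 and higher, and whether there is a bound independent of the degree. Our first result contains both of their theorems and settles degree 4.

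**(1.1) Theorem.** *Let $\deg f\le4$ and $0<\delta<1$. Suppose that*
$$r_i\le1-\delta\quad\text{and}\quad s_i\le\frac{\delta^{3/2}}5\qquad\text{for }i=1,\ldots,n.$$
*Then $Z(f)\ne0$.*

The real parts of the fields are unrestricted. We prove Theorem 1.1 in Section 2.

**(1.2) The constant 1 and the exponent 3/2 are optimal.** This is seen in the Curie–Weiss model
$$f=\frac{1-\delta}{n}\sum_{i<j}x_ix_j+b\sum_ix_i.$$
For real $b$, the functions $n^{-1}\ln Z(f)$ converge to a limit whose derivative $m(b)$ solves $m=\tanh(b+(1-\delta)m)$, see Chapter 2 of [FV18].

Suppose that $Z(f)\neq0$ in the disc $|b|<\rho$ for all $n$. By Montel's theorem, $m$ extends holomorphically to the disc. It is odd and real on the real line, so $m(\mathbf it)=\mathbf i\,y(t)$ with $y(t)$ real, where $\mathbf i=\sqrt{-1}$. By continuity, $t=\arctan y-(1-\delta)y$, and $y>0$ for $t>0$. Hence
$$\rho\ \le\ \max_{y\ge0}\bigl(\arctan y-(1-\delta)y\bigr)=\left(\tfrac23+o(1)\right)\delta^{3/2}\quad\text{as }\delta\to0.$$

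Our second result applies to every degree.

**(1.3) Theorem.** *Let $\deg f\le d$, where $d\geq 1$, and let $0<\delta<1$. Suppose that*
$$r_i+\min\bigl\{r_i,\ |\Re\,b_i|\bigr\}\le1-\delta\quad\text{and}\quad s_i\le\frac{\delta^2}{80\,d}\qquad\text{for }i=1,\ldots,n.$$
*Then $Z(f)\ne0$.*

With no real external field, the first condition reads $r_i\le1-\delta$, which is optimal by Section 1.2. With arbitrary fields, $r_i\le(1-\delta)/2$ suffices. We prove Theorem 1.3 in Section 3.

For real $f$ satisfying the hypotheses of either theorem, with $\delta$ and $d$ fixed, one can approximate $Z(f)$ within relative error $\epsilon$ in $n^{O(\ln n-\ln\epsilon)}$ time, see Section 4.

**(1.4) Earlier bounds for higher degrees.** Barvinok [Ba17] proved that $Z(f)\neq0$ when $\sum_{S\ni i}|a_S|\le0.55/\sqrt d$ for all $i$. The papers [Ba24] and [Ba26] treat general Lipschitz interactions, the latter in an external field. For a fixed field their bounds also decay as $1/\sqrt d$, which is unavoidable in that generality. Dobrushin's uniqueness condition, in the form given by Simon [Si79], reads $\sum_{S\ni i}(|S|-1)|a_S|<1$, so it loses a factor of $d-1$.

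A bound independent of the degree comes from the classical correlation equations, see Holley and Stroock [HS76] and Israel [Is76]. One sums out a single spin and bounds the coefficients of $\tanh$ by those of $\tan$. This works when $\sum_{S\ni i}|a_S|<\pi/4$, with the fields included in the sum, and it then allows complex coefficients.

For pair interactions, Yin and Zhang [YZ26] recently obtained polynomial time algorithms on graphs of unbounded degree. Their results do not cover multi-spin interactions.

**(1.5) What's new.** As far as we know, the optimal threshold 1 for interactions of arbitrary signs was not known in any degree above 3. Theorem 1.1 reaches it in degree 4 with arbitrary fields. Theorem 1.3 reaches it in all degrees without a field, improving $\pi/4$ to 1 in the real directions.

The proof of Theorem 1.1 follows the induction of [BB21], where one controls the angles between partial sums. The new point is that a spin which is strongly influenced by its neighbors has a smaller angle. This saving pays for the loss that stops [BB21] at degree 3.

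The proof of Theorem 1.3 uses two copies of the system, in the variables of Ginibre [Gi70]. Exchanging the copies where they disagree is also the idea behind disagreement percolation [Be93]. Passing to two copies doubles the interactions, and we recover the factor of 2 by repeated integration by parts and an $L^2$–$L^1$ inequality. Comparing a complex partition function with a nearby real one is a familiar device, see [L+19], and see [SS26] for its combination with transportation estimates on graphs of bounded degree.

Two questions remain open. For degree at least 5 with arbitrary fields, we only locate the threshold between $1/2$ and $1$. We also do not know whether the factor $d$ in the bound for $s_i$ in Theorem 1.3 is necessary.

## 2. Proof of Theorem 1.1

**(2.1) Definitions and notation.** If $Z(f)\ne0$, we write
$$\langle x^A\rangle_f=\frac1{Z(f)}\sum_xx^Ae^{f(x)}.$$
We view $f$ as a multi-affine function on $[-1,1]^n$. For $U\subset[n]$ and $u\in[-1,1]^U$, let $f_u$ be the polynomial in the remaining variables obtained by substituting $x_i=u_i$ for $i\in U$.

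The substitution does not increase $r_j$, $s_j$ or $r_j+|\Re\,b_j|$ for $j\notin U$. Hence it preserves the hypotheses of each theorem. If $Z(f_u)\neq0$ for all $u\in[-1,1]^U$, we choose a continuous branch of the logarithm, and for $i\in U$ we have
$$\frac{\partial}{\partial u_i}\ln Z(f_u)=\sum_{S\ni i}a_S\,u^{(S\cap U)\setminus\{i\}}\,\langle x^{S\setminus U}\rangle_{f_u}.\tag{2.1.1}$$

A vertex of $\{-1,1\}^k$ is *even* if the product of its coordinates is 1, and *odd* otherwise. An *edge in direction $i$* is a pair $\{u^+,u^-\}$ of vertices that differ only in the $i$-th coordinate, where $u_i^\pm=\pm1$.

**(2.2) Lemma.** *Let $1\le k\le3$, let $w>0$ and $\phi$ be real functions on $\{-1,1\}^k$, and let $h_1,\ldots,h_k$ be real. Suppose that for every $i$ and every edge $e=\{u^+,u^-\}$ in direction $i$ we have*
$$\frac12\ln\frac{w(u^+)}{w(u^-)}=h_i+\mu_e\quad\text{and}\quad|\phi(u^+)-\phi(u^-)|\le1-\mu_e^2$$
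*for some real $\mu_e$. Let $P$ and $Q$ be the probability measures proportional to $w$ on the even and odd vertices respectively. Then $|\mathbf E_P\phi-\mathbf E_Q\phi|\le1$.*

*Proof.* The conclusion is clear if $P$ and $Q$ have a coupling supported on edges. For $k\le2$, every coupling has this property. For $k=3$, an even vertex $v$ is adjacent to all odd vertices except $-v$. By Hall's theorem, such a coupling then exists unless $P(v)+Q(-v)>1$ for some even $v$. In the remaining case, after reflecting coordinates, we assume that $v=(1,1,1)$, and let
$$\alpha=P(v),\qquad\beta=Q(-v),\qquad\kappa=\alpha+\beta-1>0.$$

Let $v_i$ be $v$ with the $i$-th coordinate flipped. Put $q_i=Q(v_i)$ and $p_i=P(-v_i)$, so that $\sum q_i=1-\beta$ and $\sum p_i=1-\alpha$. Let $\mu_i$ and $\nu_i$ be the values of $\mu_e$ on the parallel edges $\{v,v_i\}$ and $\{-v_i,-v\}$, and let $t_i=\mu_i-\nu_i$. Since $|\mu_e|\le1$ for all $e$, we have
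$$p_iq_i=\alpha\beta e^{-2t_i}\quad\text{and}\quad t_i\le2.$$

Averaging over the six paths $v,\ v_i,\ -v_j,\ -v$ with $i\ne j$, we get
$$|\phi(v)-\phi(-v)|\le3-\frac13\sum_i(\mu_i^2+\nu_i^2)\le3-\frac16\sum_it_i^2.$$
We couple $P$ and $Q$ by moving mass $q_i$ from $v$ to $v_i$, mass $p_i$ from $-v_i$ to $-v$, and mass $\kappa$ from $v$ to $-v$. Since $\sum(p_i+q_i)=1-\kappa$, this gives
$$|\mathbf E_P\phi-\mathbf E_Q\phi|\le1-D+\kappa\Bigl(2-\frac16\sum_it_i^2\Bigr),\quad\text{where}\quad D=\sum_i(q_i\mu_i^2+p_i\nu_i^2).\tag{2.2.1}$$

Let $\sigma=\sum_ie^{-t_i}$. By the Cauchy–Schwarz inequality,
$$0<\kappa=\alpha\beta-\Bigl(\sum p_i\Bigr)\Bigl(\sum q_i\Bigr)\le\alpha\beta(1-\sigma^2).$$
Hence $\sigma<1$ and $0<t_i\le2$. By the same inequality,
$$D\ge\sum_i\frac{p_iq_i}{p_i+q_i}\,t_i^2\ge\frac1{1-\kappa}\Bigl(\sum_it_i\sqrt{p_iq_i}\Bigr)^2\ge\alpha\beta\Bigl(\sum_it_ie^{-t_i}\Bigr)^2.$$

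The numbers $e^{-t_i}$ lie in $[e^{-2},\,1-2e^{-2}]$, and at most one of them exceeds $1/2$. The concave function $y\ln(1/y)$ is at least $0.27$ on $[e^{-2},1/2]$ and at least $0.23$ on $[1/2,\,1-2e^{-2}]$. Therefore $D\ge0.77^2\alpha\beta>0.59\,\alpha\beta$.

On the other hand, let $t=(t_1+t_2+t_3)/3$. Then $\sigma\ge3e^{-t}$ and $\sum t_i^2\ge3t^2$. Also $t+9e^{-2t}\ge(1+\ln18)/2>1.94$. Hence
$$(1-\sigma^2)\Bigl(2-\frac16\sum_it_i^2\Bigr)\le(1-9e^{-2t})\Bigl(2-\frac{t^2}2\Bigr)\le2(t-0.94)(2-t)<0.57.$$
So the last term of (2.2.1) is at most $0.57\,\alpha\beta<D$, and the lemma follows. ∎

**(2.3) Lemma.** *Let $\phi$ be a real random variable with values in an interval of length $2\gamma$, where $0<\gamma\le1$. Then $\mathbf E\,e^{\mathbf i\phi}\ne0$, and the angle between $\mathbf E\,e^{\mathbf i\phi}$ and $e^{\mathbf i\mathbf E\phi}$ is at most $\gamma^3/(6-3\gamma^2)$.*

*Proof.* We may assume that $\mathbf E\phi=0$ and $-a\le\phi\le b$, where $a,b\ge0$ and $a+b=2\gamma$. By convexity,
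$$\mathbf E\phi^2\le ab\le\gamma^2\quad\text{and}\quad\mathbf E|\phi|^3\le\frac{ab(a^2+b^2)}{a+b}\le\gamma^3.$$
Hence $\mathbf E\cos\phi\ge1-\gamma^2/2$ and $|\mathbf E\sin\phi|=|\mathbf E(\sin\phi-\phi)|\le\gamma^3/6$. ∎

**(2.4) Proof of Theorem 1.1.** Let
$$\tau=\frac{\delta^{3/2}}5,\qquad\gamma=\sqrt{\frac\delta2},\qquad\rho=1+\frac{2\delta}{12-3\delta},\qquad\theta=\rho\gamma=\gamma+\frac{2\gamma^3}{6-3\gamma^2}.$$
Then $\theta<0.87$ and $\tan(\theta/2)<1/2$. We need two numerical inequalities:
$$(1-\delta)\tan\theta\le\gamma\Bigl(1-\frac{7\delta}{12}\Bigr)\quad\text{and}\quad2\tau+\frac{\gamma\delta^2}{100}\le\frac{7\gamma\delta}{12}.\tag{2.4.1}$$
The second holds because $2\tau=0.4\sqrt2\,\gamma\delta$. For the first, $\rho^2\le1+\delta/2$ gives $\rho^2(1-7\delta/12)\le1$, and so
$$(1-\delta)\rho\le1-\frac{5\delta}6\le\Bigl(1-\frac{7\delta}{12}\Bigr)\Bigl(1-\frac{\delta\rho^2}4\Bigr).$$
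It remains to use $\tan\theta\le\theta/(1-\theta^2/2)$ and $\theta^2/2=\delta\rho^2/4$.

Consider the set
$$\Lambda=\bigl\{m\in\mathbb C:\ 2|\Im\,m|\le(1-|m|^2)\tan\theta\bigr\}.$$
It is closed, convex and symmetric about $0$, and it contains $1$. For $m\in\Lambda$ we have $|m|\le1$ and $|\Im\,m|\le\tan(\theta/2)<1/2$. If the angle between non-zero numbers $Z_+$ and $Z_-$ is at most $\theta$, then $m=(Z_+-Z_-)/(Z_++Z_-)$ lies in $\Lambda$, since
$$\frac{Z_+}{Z_-}=\frac{1-|m|^2+2\mathbf i\,\Im\,m}{|1-m|^2}.$$

We prove the following statement by induction on $n$.

> If $f$ satisfies the hypotheses of the theorem, then $Z(f)\ne0$ and $\langle x^A\rangle_f\in\Lambda$ whenever $|A|\le3$.

The case $n=0$ is clear. Let $n\ge1$ and $1\le|A|\le3$. The induction hypothesis applies to $f_u$ for every $u\in[-1,1]^A$, so we can write
$$\ln Z(f_u)=\ln w(u)+\mathbf i\,\phi(u)$$
with $w>0$ and $\phi$ real and continuous.

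We integrate (2.1.1), with $U=A$, along an edge $e=\{u^+,u^-\}$ in direction $i$. Since $\deg f\le4$, every set $S\setminus A$ that appears has at most 3 elements. By the induction hypothesis and the convexity and symmetry of $\Lambda$, we get
$$\tfrac12\bigl(\ln Z(f_{u^+})-\ln Z(f_{u^-})\bigr)=\Re\,b_i+(1-\delta)m+\mathbf i\tau m'\quad\text{for some }m,m'\in\Lambda.$$
Let $\xi=\Re\,m$. The real part of the right hand side is $\Re\,b_i+\mu_e$, where $\mu_e=(1-\delta)\xi-\tau\,\Im\,m'$. By convexity of the square,
$$\mu_e^2\le(1-\delta)\xi^2+\frac{\tau^2}{4\delta}=(1-\delta)\xi^2+\frac{\delta^2}{100}.$$
Taking imaginary parts, we get
$$|\phi(u^+)-\phi(u^-)|\le(1-\delta)(1-\xi^2)\tan\theta+2\tau.$$
Therefore, by (2.4.1),
$$|\phi(u^+)-\phi(u^-)|+\gamma\mu_e^2\le\gamma\Bigl(1-\frac{7\delta}{12}\Bigr)(1-\xi^2)+\gamma(1-\delta)\xi^2+\frac{7\gamma\delta}{12}\le\gamma.$$
Lemma 2.2, applied to $w$ and $\phi/\gamma$, gives $|\mathbf E_P\phi-\mathbf E_Q\phi|\le\gamma$.

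Let $Z_+$ and $Z_-$ be the sums of $Z(f_u)$ over the even and odd vertices $u\in\{-1,1\}^A$. They are positive multiples of $\mathbf E_Pe^{\mathbf i\phi}$ and $\mathbf E_Qe^{\mathbf i\phi}$. Any two vertices of the same parity are at most two edges apart, so $\phi$ varies by at most $2\gamma$ on each parity class. By Lemma 2.3, the numbers $Z_\pm$ are non-zero and the angle between them is at most
$$\gamma+\frac{2\gamma^3}{6-3\gamma^2}=\theta.$$
Hence $Z(f)=Z_++Z_-\ne0$ and $\langle x^A\rangle_f=(Z_+-Z_-)/(Z_++Z_-)\in\Lambda$. For $A=\emptyset$ we have $\langle x^A\rangle_f=1\in\Lambda$, which completes the induction. ∎

## 3. Proof of Theorem 1.3

We begin with an $L^2$–$L^1$ inequality. It passes from one variable to many in the way that is usual for hypercontractive inequalities.

**(3.1) Lemma.** *For real multi-affine polynomials $P$ and $Q$ in $k$ variables,*
$$\int_{[-1,1]^k}e^{P(x)+Q(x)}\,dx\ \le\ 2^{-k}Z(P)Z(Q).$$

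*Proof.* By the Cauchy–Schwarz inequality, it suffices to show that $\|e^P\|_2\le2^{-k/2}Z(P)$, where the norm is taken with respect to Lebesgue measure. For real $c$ and $h$, the inequality $|\tanh h|\le|h|$ gives
$$\int_{-1}^1e^{2(c+ht)}\,dt=2e^{2c}\cosh h\cdot\frac{\sinh h}{h}\le\frac12\bigl(e^{c+h}+e^{c-h}\bigr)^2.$$
Let $P_\pm$ be obtained from $P$ by setting $x_k=\pm1$. Then
$$\|e^P\|_2\le2^{-1/2}\bigl\|e^{P_+}+e^{P_-}\bigr\|_2\le2^{-1/2}\bigl(\|e^{P_+}\|_2+\|e^{P_-}\|_2\bigr),$$
and the lemma follows by induction on $k$. ∎

**(3.2) Definitions and notation.** Let $f$ satisfy the hypotheses of Theorem 1.3. We write $a_S=\alpha_S+\beta_S$, where $\alpha_S$ is real and $\beta_S$ is purely imaginary, and let $g(x)=\sum_S\alpha_Sx^S$.

An index $i$ is *light* if $\sum_{S\ni i}|\alpha_S|\le1-\delta$, and *heavy* otherwise. Every heavy index satisfies $2r_i\le1-\delta$. Let $H$ be the set of heavy indices.

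For $z\in\{-1,1\}^n$, let $zx$ denote the coordinatewise product, and let
$$F_z(x)=f(x)+g(zx)=\sum_S\bigl(\alpha_S(1+z^S)+\beta_S\bigr)x^S.$$
For $I\subset[n]$, let $\lambda_I$ be the product measure whose $j$-th factor is Lebesgue measure on $[-1,1]$ if $j\in I$, and counting measure on $\{-1,1\}$ otherwise. A *weight on $I$* is a function $w(x)=\prod_{j\in I}w_j(x_j)$, where each $w_j$ is an even polynomial, non-negative on $[-1,1]$. We write $\|w\|$ for its maximum on $[-1,1]^n$. For $C\subset[n]$, let
$$T_z(I,C,w)=\int w(x)\,x^Ce^{F_z(x)}\,d\lambda_I(x).$$
The symmetric difference of sets is denoted by $\triangle$.

**(3.3) Lemma.** *Let $w$ be a weight on $I$ and let $i\in C$. There are weights $w_S$ on $I\cup\{i\}$, independent of $z$, such that*
$$T_z(I,C,w)=\sum_{S\ni i}\bigl(\alpha_S(1+z^S)+\beta_S\bigr)\,T_z\bigl(I\cup\{i\},\,C\triangle S,\,w_S\bigr).$$
*Moreover, $\|w_S\|\le\|w\|$, and $\|w_S\|\le\|w\|/2$ if $i\in I$.*

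*Proof.* Regard $\Phi=e^{F_z}$ as a function of $x_i$. If $i\notin I$, we use
$$\sum_{x_i=\pm1}x_i\Phi(x_i)=\int_{-1}^1\Phi'(t)\,dt,$$
and the new factor of the weight is $1$. If $i\in I$, we integrate by parts:
$$\int_{-1}^1t\,w_i(t)\Phi(t)\,dt=\int_{-1}^1\widetilde w_i(t)\Phi'(t)\,dt,\quad\text{where}\quad\widetilde w_i(t)=\int_{|t|}^1y\,w_i(y)\,dy.$$
Here $\widetilde w_i$ is an even polynomial, and $0\le\widetilde w_i\le\frac12\max w_i$ on $[-1,1]$.

In both cases we substitute $\Phi'=e^{F_z}\,\partial F_z/\partial x_i$ and use
$$x^{C\setminus\{i\}}x^{S\setminus\{i\}}=x^{C\triangle S}\prod_{j\in(C\cap S)\setminus\{i\}}x_j^2.$$
The factor $x_j^2$ equals $1$ if $j\notin I$, and is absorbed into the weight if $j\in I$. ∎

**(3.4) The expansion.** Fix a non-empty set $A\subset[n]$. For each $z$ with $z^A=-1$, we expand $T_z(\emptyset,A,1)$ by applying Lemma 3.3 repeatedly, starting from $I_0=\emptyset$ and $C_0=A$. Given $I_k$ and $C_k$ with $z^{C_k}=-1$, we apply the lemma at the index $i_{k+1}\in C_k$, called the *pivot*, chosen as follows:

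1. if $C_k\cap I_k\ne\emptyset$, take its smallest element;
2. otherwise, if $C_k$ contains a light index, take the smallest one;
3. otherwise, take the smallest $i\in C_k$ with $z_i=-1$.

We put $I_{k+1}=I_k\cup\{i_{k+1}\}$ and set aside the terms with coefficients $\beta_S$. Each remaining non-zero term has coefficient $2\alpha_S$ for a set $S=S_{k+1}$ that contains $i_{k+1}$ and satisfies $z^S=1$. Then $C_{k+1}=C_k\triangle S_{k+1}$ satisfies $z^{C_{k+1}}=-1$, and we continue.

A sequence $\omega=(i_1,S_1,\ldots,i_L,S_L,i_{L+1})$ that arises in this way is a *record of length $L\geq0$*. With it we associate:

- the set $\mathcal Z_\omega$ of vectors $z$ for which it arises, and the set $\mathcal H_\omega$ of their restrictions to $H$;
- the coefficient $c_\omega=\prod_{k=1}^L2\alpha_{S_k}$;
- the set $I_\omega=I_{L+1}$ of its pivots, and the set $J_\omega\subset I_\omega$ of its light pivots;
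- the number $\ell_\omega$ of $k\le L+1$ such that $i_k$ is light.

Whether $z\in\mathcal Z_\omega$ depends only on the coordinates of $z$ in $A\cup S_1\cup\dots\cup S_L$.

A heavy pivot is first chosen by rule 3, so it has $z_i=-1$, and the following set $S$ cannot be $\{i\}$. Consequently, the sum of $2|\alpha_S|$ over the possible sets $S$ is at most $1-\delta$ at a heavy pivot and at most $2(1-\delta)$ at a light pivot. Furthermore, the pivot $i_{k+1}$ is determined by $S_1,\ldots,S_k$ and the restriction of $z$ to $H$. Hence, for every $\zeta\in\{-1,1\}^H$,
$$\sum_{\omega\text{ of length }L:\ \zeta\in\mathcal H_\omega}|c_\omega|\,2^{-\ell_\omega}\le(1-\delta)^L.\tag{3.4.1}$$

The terms set aside at the last pivot of $\omega$ are indexed by the sets $B\ni i_{L+1}$. By Lemma 3.3, their weights $w_{\omega,B}$ satisfy
$$\|w_{\omega,B}\|\le2^{|J_\omega|-\ell_\omega},\tag{3.4.2}$$
since every repeated pivot contributes a factor of $1/2$. The same bound holds for the terms that are not set aside. As $|J_\omega|\le n$, it follows from (3.4.1) that the total absolute value of these remaining terms tends to $0$ as $L\to\infty$. Thus
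$$\sum_{z:\,z^A=-1}T_z(\emptyset,A,1)=\sum_{L\ge0}\ \sum_{\omega\text{ of length }L}c_\omega\sum_{B\ni i_{L+1}}\beta_B\sum_{z\in\mathcal Z_\omega}T_z\bigl(I_\omega,C_L\triangle B,w_{\omega,B}\bigr).\tag{3.4.3}$$

The next lemma recovers a factor of $1/2$ for the first occurrence of each light pivot.

**(3.5) Lemma.** *Let*
$$M_\omega=\sum_{z\in\mathcal Z_\omega}\int e^{g(x)+g(zx)}\,d\lambda_{I_\omega}(x).$$
*Then for every $L\ge0$,*
$$\sum_{\omega\text{ of length }L}|c_\omega|\,2^{|J_\omega|-\ell_\omega}M_\omega\le(1-\delta)^LZ(g)^2.$$

*Proof.* For $\zeta\in\{-1,1\}^H$, let $W(\zeta)$ be the sum of $e^{g(x)+g(y)}$ over all $x,y\in\{-1,1\}^n$ such that $xy$ restricts to $\zeta$ on $H$. Then $\sum_\zeta W(\zeta)=Z(g)^2$. By (3.4.1), it suffices to prove that
$$M_\omega\le2^{-|J|}\sum_{\zeta\in\mathcal H_\omega}W(\zeta),\quad\text{where}\quad J=J_\omega.\tag{3.5.1}$$

The integrand in $M_\omega$ is convex in each coordinate of $x$, so replacing $\lambda_{I_\omega}$ by $\lambda_J$ can only increase $M_\omega$.

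Suppose that a light pivot occurs for the first time as $i_{k+1}$. Then it is chosen by rule 2, so $C_k$ contains it and contains no earlier pivot. The equations $z^{C_k}=-1$ for these $k$ therefore form a triangular system in the coordinates of $z$ in $J$. Hence a vector $z\in\mathcal Z_\omega$ is determined by its restriction $z'$ to $[n]\setminus J$.

Fix $z\in\mathcal Z_\omega$ and the restriction $x'$ of $x$ to $[n]\setminus J$. By Lemma 3.1, the integral of $e^{g(x)+g(zx)}$ over the coordinates in $J$ is at most
$$2^{-|J|}Z(g_{x'})\,Z(g_{z'x'}).$$
Summing over all $x'$, and over all $z'$ whose restriction to $H$ lies in $\mathcal H_\omega$, we obtain (3.5.1). ∎

**(3.6) Proof of Theorem 1.3.** Let
$$\tau=\frac{\delta^2}{80d},\qquad\eta=\frac{11\tau}\delta,\qquad\theta=\frac\delta{6d}.$$
Then $\eta\le1$ and $\eta+2\tau\le\theta\le1/6$. We prove the following statement by induction on $n$.

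> If $f$ satisfies the hypotheses of the theorem, then $Z(f)\ne0$ and $|\langle x^A\rangle_f-\langle x^A\rangle_g|\le\eta$ whenever $|A|\le d$.

The case $n=0$ is clear, so let $n\ge1$. For $u\in[-1,1]^U$, let $R(u)=Z(f_u)/Z(g_u)$, and let $R=Z(f)/Z(g)$, which corresponds to $U=\emptyset$.

If $U\ne\emptyset$, the induction hypothesis applies to $f_u$, so $R(u)\ne0$. We subtract the formulas (2.1.1) for $f$ and for $g$. The real field cancels, and for $i\in U$ we get
$$\Bigl|\frac{\partial}{\partial u_i}\ln R(u)\Bigr|\le r_i\eta+s_i(1+\eta)\le\theta.$$

Now let $U$ be arbitrary, let $i\notin U$, and let $t\in[-1,1]$ be a value of $x_i$. The number $R(u)$ is a convex combination of $R(u,1)$ and $R(u,-1)$. Each of these equals $R(u,t)e^v$ for some $|v|\le2\theta$, and
$$\Re\,e^v\ge e^{-2\theta}\cos2\theta\ge e^{-3\theta}.$$
Thus $|R(u)|\ge e^{-3\theta}|R(u,t)|>0$. It follows that $Z(f)\ne0$ and that
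$$|Z(f_u)|\le e^{3\theta|U|}\,|R|\,Z(g_u)\quad\text{for all }U\subset[n]\text{ and }u\in[-1,1]^U.\tag{3.6.1}$$

It remains to compare the averages, and we may assume that $1\le|A|\le d$. Substituting $y=zx$, we get
$$Z(f)Z(g)\bigl(\langle x^A\rangle_f-\langle x^A\rangle_g\bigr)=\sum_{x,y}(x^A-y^A)e^{f(x)+g(y)}=2\sum_{z:\,z^A=-1}T_z(\emptyset,A,1).\tag{3.6.2}$$

We estimate the right hand side by (3.4.3). Fix $\omega$ and $B$ with $c_\omega\beta_B\ne0$, and let
$$U=A\cup S_1\cup\dots\cup S_L\cup B,\quad\text{so that}\quad|U|\le d(L+2).$$
The weight $w_{\omega,B}$, the monomial $x^{C_L\triangle B}$ and the condition $z\in\mathcal Z_\omega$ involve only the coordinates in $U$. We first sum over the coordinates of $x$ and $z$ outside $U$. This turns $e^{F_z(x)}$ into $Z(f_u)Z(g_{u'})$, where $u$ and $u'$ are the restrictions of $x$ and $zx$ to $U$. Then we take absolute values and apply (3.6.1) and (3.4.2):
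$$\Bigl|\sum_{z\in\mathcal Z_\omega}T_z\bigl(I_\omega,C_L\triangle B,w_{\omega,B}\bigr)\Bigr|\le e^{\delta(L+2)/2}\,|R|\,2^{|J_\omega|-\ell_\omega}M_\omega.$$

We have $\sum_{B\ni i}|\beta_B|\le\tau$ for every $i$, and $|Z(f)|Z(g)=|R|Z(g)^2$. Combining (3.6.2), (3.4.3) and Lemma 3.5, and using $(1-\delta)e^{\delta/2}\le1-\delta/2$, we conclude that
$$\bigl|\langle x^A\rangle_f-\langle x^A\rangle_g\bigr|\le2\tau e^\delta\sum_{L\ge0}\bigl((1-\delta)e^{\delta/2}\bigr)^L\le\frac{4e\tau}\delta\le\eta.$$
This completes the induction. ∎

## 4. Approximation

Let $f$ be real and satisfy the hypotheses of Theorem 1.1 or Theorem 1.3, with $\delta$ and the degree bound $d$ fixed. We assume that $a_\emptyset=0$ and that the numbers $e^{b_i}$ are given. We apply the interpolation method of [Ba16].

**(4.1) A zero-free rectangle.** Write $f=f_1+f_2$, where $f_1=\sum_ib_ix_i$, and let
$$\Psi(t)=\frac{Z(f_1+tf_2)}{Z(f_1)},\quad\text{where}\quad Z(f_1)=\prod_{i=1}^n2\cosh b_i.$$
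Since $(1+\delta/2)(1-\delta)\le1-\delta/2$, the relevant theorem, applied with $\delta/2$, shows that $\Psi(t)\ne0$ in a rectangle
$$|\Re\,t|\le1+\delta/2,\qquad|\Im\,t|\le c,$$
where $0<c<1/2$ depends only on $\delta$ and $d$. As $|f_2|\le n/2$ on the cube, we also have $|\Psi(t)|\le e^n$ there.

By Lemma 2.2.3 of [Ba16], there are a number $\beta>1$ and a polynomial $\varphi$, depending only on the rectangle, such that $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi$ maps the disc $|z|\le\beta$ into the rectangle.

We now use Lemma 2.1 of [Ba26]. It states that if $G$ is holomorphic in that disc, $G(0)=1$ and $0<|G|\le e^n$, then the Taylor polynomial of $\ln G$ at $0$ of some degree $k=O_\beta(\ln n-\ln\epsilon)$ approximates $\ln G(1)$ within $\epsilon$. That polynomial can be computed from $G'(0),\ldots,G^{(k)}(0)$ in $O(k^2)$ time. We apply this to $G=\Psi\circ\varphi$, for which $G(1)=Z(f)/Z(f_1)$.

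**(4.2) Computing the derivatives.** The first $k$ derivatives of $G$ at $0$ are computed in $k^{O(1)}$ time from those of $\Psi$. We have
$$\Psi^{(k)}(0)=\sum_{S_1,\ldots,S_k}a_{S_1}\cdots a_{S_k}\prod_{j\in S_1\triangle\cdots\triangle S_k}\tanh b_j,$$
where each $S_l$ ranges over the sets with $2\le|S_l|\le d$. The sum has $n^{O(dk)}$ terms. Hence $Z(f)$ is approximated within relative error $\epsilon$ in $n^{O(\ln n-\ln\epsilon)}$ time, with the implied constant depending only on $\delta$ and $d$.
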